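\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\tn}{|\!|\!|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Toe}{\mathsf{T}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm0}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Decaying solutions of Schr\"odinger equations]
{On the lifespan of exponentially decaying solutions to Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q41; Secondary 35B65, 47B35}

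\begin{abstract}
We construct solutions of the one-dimensional variable coefficient Schr\"odinger
equation which decay to the right at any given exponential rate, on any time
interval where the potential has $L^1_tL^\infty_x$-norm less than $\pi/2$. The
constant is sharp, and the result fails in dimension two. The solutions come from
a phase-corrected form of a boundary value problem of Dawson, McGahagan and Ponce.
Answering their question, we also show that without the correction the time
interval must depend on the rate.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ka}, T. Kato observed that the weight $e^{\beta x}$, $\beta>0$, makes the
Korteweg--de Vries equation parabolic, so that exponential decay to the right
persists and forces smoothness. For Schr\"odinger equations decay of the data does
not persist, and it is not clear that any solution decays during a whole interval
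of time. Indeed, if $\p_tu=i\p_x^2u$ and $v=e^{\beta x}u$, then
\begin{equation}\label{free}
\p_t\hat v=(-i\xi^2+2\beta\xi+i\beta^2)\,\hat v .
\end{equation}
Negative frequencies can only be evolved forward in time, and positive ones only
backward. The natural data on $[0,T]$ are therefore $P_-v(0)$ and $P_+v(T)$, where
$P_\pm$ is the projection onto the frequencies $\pm\xi>0$.

Kenig, Ponce and Vega \cite{KPV} used this splitting for the equation
$\p_tu=i(\Delta u+Wu)$ with $\|W\|_{L^1_tL^\infty_x}$ small. They bounded
$\|e^{\beta x_1}u(t)\|_2$ by its values at $t=0$ and $t=T$, uniformly in $\beta$.
Such bounds are basic in unique continuation; see \cite{EKPV}, and \cite{FLY} for
variable coefficients. They take the decaying solution as given. Its existence was
studied by Dawson, McGahagan and Ponce \cite{DMP} for the equation
\begin{equation}\label{eq}
\p_tu=i\big(\p_x(a(x,t)\p_xu)+W(x,t)u\big)+F(x,t)
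\end{equation}
with $F=0$. To state their result, fix a nondecreasing $\psi\in C^4(\rr)$ with
$\psi(x)=0$ for $x\le0$ and $\psi(x)=x$ for $x\ge10$, and for $\beta,R>0$ put
\begin{equation}\label{weight}
\varphi(x)=e^{\beta R\,\psi(x/R)},\qquad \phi=\varphi'/\varphi .
\end{equation}
Thus $\varphi=1$ for $x\le0$ and $\varphi=e^{\beta x}$ for $x\ge10R$. For every $R$,
the condition $\varphi u\in L^2$ means that $u$ and $e^{\beta x}u$ are in $L^2$.

\begin{thm0}[\cite{DMP}]
Let $R=\beta$ and $F=0$, and assume that
\begin{equation}\label{old}
0\le a\in C^2,\qquad a,\ \la x\ra\p_xa,\ \la x\ra\p_x^2a,\ W\in L^1_tL^\infty_x .
\end{equation}
There is $T>0$, depending on $\beta$, $a$ and $W$, such that for all $f\in P_-L^2$
and $g\in P_+L^2$ equation \eqref{eq} has a unique solution with
$\varphi u\in C([0,T]:L^2)$ and
\begin{equation}\label{oldbc}
P_-(\varphi u(0))=f,\qquad P_+(\varphi u(T))=g .
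\end{equation}
It is smooth for $0<t<T$ if $a$ and $W$ are bounded with all their derivatives,
$a\ge\lambda>0$, and
$\beta\lambda\ge c(\|\la x\ra\p_xa\|_\infty+\|\la x\ra\p_x^2a\|_\infty)$.
\end{thm0}

For bounded coefficients and large $\beta$ their $T$ is of order $\beta^{-2}$. They
asked whether $T$ can be taken independent of $\beta$, as in \cite{KPV}, and they
did not treat higher dimensions. Their commutator estimates have since been
sharpened \cite{Li}, but we know of no later work on the existence theorem.

In this note we settle both points. The dependence on $\beta$ comes from the term
$i\beta^2$ in \eqref{free}. With the weight $\varphi$ this constant becomes the
potential $a\phi^2$, which turns the phase at $+\infty$ against the phase at
$-\infty$. We compensate for it by replacing \eqref{oldbc} with
\begin{equation}\label{bc}
P_-(\varphi u(0))=f,\qquad \Pi\big(e^{-i\theta(T)}\varphi u(T)\big)=g,
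\qquad \theta(x,t)=\phi(x)^2\int_0^ta(x,s)\,ds,
\end{equation}
where the orthogonal projection $\Pi$ is $P_+$ or a compact perturbation of it.

We write $L^pL^q$ for $L^p_t([0,T]:L^q_x)$. Our hypotheses are weaker than
\eqref{old}:
\begin{equation}\label{hyp}
a\ge0,\qquad a,\ \p_xa,\ \p_x^2a,\ W\in L^1L^\infty,\qquad
\p_x^2a(\cdot,t)\in C_0\ \text{ for a.e. }t .
\end{equation}
Here $W$ is complex valued, and $C_0$ denotes the continuous functions on $\rr$
that vanish at infinity. A \emph{solution} is a weakly continuous map
$u:[0,T]\to L^2$ satisfying the equation in the sense of distributions. Every
distributional solution in $L^\infty L^2$, with $F\in L^1L^2$, has such a
representative. Some of our statements require uniqueness for the ordinary Cauchy
problem:
\begin{itemize}
\item[(U)] a solution of $\p_tu=i\p_x(a\p_xu)$ which vanishes at $t=0$ or at $t=T$
is zero.
\end{itemize}
This equation then has a unitary propagator $U(t)$. Condition (U) holds if $a$
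depends only on $t$, or if $a\ge\lambda>0$ and $a,\p_xa,\p_ta$ are bounded
(Lemma \ref{L:U}). It amounts to the validity of the energy estimate for solutions
that are merely in $L^2$. The weighted form of this is used tacitly in \cite{DMP}.
We make (U) explicit because it does not follow from \eqref{old}; see the note at
the end of the Appendix.

\begin{theorem}\label{T1}
Assume \eqref{hyp} and
\begin{equation}\label{small}
\int_0^T\|W(t)\|_\infty\,dt<\frac\pi2 .
\end{equation}
There is $C=C(a,W,T)$ such that the following statements hold for every $\beta>0$
and every $R\ge R_0(\beta,\psi,a,W,T)$.

{\rm(i)} Suppose that {\rm(U)} holds, and let $\Pi=U(T)P_+U(T)^*$. For all
$f\in P_-L^2$, $g\in\Pi L^2$ and $\varphi F\in L^1L^2$, the problem \eqref{eq},
\eqref{bc} has exactly one solution with $\varphi u\in L^\infty L^2$. It satisfies
$u,\,e^{\beta x}u\in C([0,T]:L^2)$ and
\begin{equation}\label{bound}
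\sup_{[0,T]}\|\varphi u(t)\|_2\le C\big(\|f\|_2+\|g\|_2+\|\varphi F\|_{L^1L^2}\big).
\end{equation}

{\rm(ii)} If $\int_0^T(\|W\|_\infty+\frac14\|\p_x^2a\|_\infty)\,dt<\pi/2$, then
{\rm(i)} also holds with $\Pi=P_+$. In this case a solution satisfying
\eqref{bound} exists even without {\rm(U)}.

{\rm(iii)} With no further assumption and $\Pi=P_+$, a solution with
$\varphi u\in L^\infty L^2$ exists for all $(f,g,F)$ in a subspace of finite
codimension.

Independently of \eqref{hyp} and \eqref{small}, let $a\ge\lambda>0$, let $a$ and $W$
be bounded with all their derivatives, and let $F=0$. Then every solution with
$e^{\beta x}u\in L^2L^2$ for some $\beta>0$ belongs to $C^\infty(\rr\times(0,T))$.
\end{theorem}

The restriction \eqref{small} on $T$ involves neither $\beta$ nor $a$. It cannot be
relaxed, whatever boundary conditions one chooses.

\begin{theorem}\label{T2}
Let $F=0$.

{\rm(i)} Assume \eqref{hyp}, \eqref{small} and {\rm(U)}. Every solution of
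\eqref{eq} is a limit in $C([0,T]:L^2)$ of solutions $u$ such that
$e^{\beta x}u\in C([0,T]:L^2)$ for all $\beta>0$. If \eqref{old} holds, one can
even require $e^{\gamma x_+^{4/3}}u\in L^\infty L^2$, with
$\gamma=\gamma(a,W,T)>0$.

{\rm(ii)} There are $T$, $a$ and a real $W$ satisfying \eqref{old} and {\rm(U)},
with $\int_0^T\|W\|_\infty\,dt=\pi/2$, such that for every $\beta>0$ the only
solution with $e^{\beta x}u\in L^\infty L^2$ is $u=0$.
\end{theorem}

For the uncorrected conditions \eqref{oldbc}, the question in \cite{DMP} has a
negative answer, already for the free equation.

\begin{theorem}\label{T3}
Assume \eqref{hyp} and {\rm(U)}, let $W=F=0$, and let $\beta,R>0$ be arbitrary.
Suppose that the limit
\[
\Theta=\lim_{x\to+\infty}\beta^2\int_0^Ta(x,t)\,dt
\]
exists. Let $\cB$ send a solution with $\varphi u\in C([0,T]:L^2)$ to its data
$(f,g)$ in \eqref{oldbc}. Then $\cB$ is Fredholm if and only if $\Theta$ is not an
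odd multiple of $\pi$, and its index is then minus the integer nearest to
$\Theta/2\pi$. If $\Theta\ge\pi$, then $\cB$ is not onto.

If $a\equiv1$ and $R=\beta\ge\beta_0(\psi)$, then $\cB$ is bijective if and only if
$T<\pi/\beta^2$.
\end{theorem}

Finally, the existence theorem does not extend to two dimensions, even for short
times.

\begin{theorem}\label{T4}
There are a real, symmetric, uniformly positive matrix $(a_{jk}(x))$ on $\rr^2$,
with $|\p^\alpha a_{jk}|\le c_\alpha\la x\ra^{-|\alpha|}$ for all $\alpha$, and a
bounded, continuous, real $W(x,t)$ with the following property. For all
$T,\beta>0$, the only solution of
\[
\p_tu=i\Big(\sum_{j,k}\p_{x_j}(a_{jk}\p_{x_k}u)+Wu\Big)
\]
with $(1+e^{\beta x_1})u\in C([0,T]:L^2(\rr^2))$ is $u=0$.
\end{theorem}

In Theorem \ref{T2}(ii) the coefficient $a$ vanishes for a while, as \eqref{old}
allows. The constant $\pi/2$ in Theorem \ref{T1} is also sharp for $a\equiv1$ (see
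the note in Section 4), but for $a\equiv1$ we do not know whether decaying
solutions can disappear altogether. We do not claim that the exponent $4/3$ is
optimal.

As in \cite{KPV} and \cite{DMP}, the proof of Theorem \ref{T1} estimates the two
halves of the spectrum in opposite directions of time. A gauge transformation, in
the spirit of \cite{Ta}, removes $a\phi^2$. For large $R$ all the remaining error
terms that involve $\beta$ are small, and the coupling produced by $\p_xa\p_x$ is
compact. The number $\pi/2$ is the angle through which $W$ has to turn a solution
in order to carry it from $P_+L^2$ to $P_-L^2$; we measure it by an argument of
Pr\"ufer type. The conditions \eqref{oldbc} resemble those of Atiyah, Patodi and
Singer, and our use of compactness and of the index follows the pattern of
\cite{BaSt} and \cite{DuRo}. The smoothing is proved by a positive commutator, as
in \cite{CKS}.

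\section{Proof of Theorem 1.1}

We write $\|\cdot\|$ for the norm of $L^2$ and of operators on it,
$\tn w\tn=\sup_{[0,T]}\|w(t)\|$, $w_\pm=P_\pm w$, and $D=-i\p_x$. For an operator
$B$ we put $B^o=P_+BP_-+P_-BP_+$ and $B^d=B-B^o$. Let
\[
A=DaD,\qquad \cP=\p_t+iA-iW,
\]
so that \eqref{eq} reads $\cP u=F$. Let $\cD$ be the space of functions in
$W^{1,1}([0,T]:H^2)$ with bounded support. We fix a smooth nondecreasing $\chi$
with $\chi(x)=0$ for $x\le1$ and $\chi(x)=1$ for $x\ge2$. By \eqref{hyp} and
Taylor's formula, $\p_xa(\cdot,t)\in C_0$ for a.e.\ $t$.

We shall need more weights than \eqref{weight}. Call
$\rho=\varphi(x)e^{-i\theta(x,t)}$ \emph{admissible} if $\varphi>0$,
$0\le\phi=\varphi'/\varphi\in C^2_b$, $\theta$ is real, $\theta(\cdot,0)\in C_b^2$
and $\p_t\theta\in L^1_tC^2_b$. Multiplication by $\rho^{\pm1}$ or
$\bar\rho^{\pm1}$ preserves $\cD$. From $\rho D\rho^{-1}=D+\theta_x+i\phi$ we get
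\begin{equation}\label{conj}
\cL:=\rho\,\cP\rho^{-1}=\p_t-G-iV,\qquad G=-iA+(bD+Db)+q,
\end{equation}
where
\[
b=a(\phi-i\theta_x),\qquad q=a\theta_x(2\phi-i\theta_x),\qquad
V=W+a\phi^2-\p_t\theta .
\]
Put $\kappa(t)=c_0(\|\p_xb(t)\|_\infty+\|q(t)\|_\infty)$. If the absolute constant
$c_0$ is large enough, Lemma \ref{L:comm} gives
\begin{equation}\label{basic}
\|A^o\|\le\tfrac14\|\p_x^2a\|_\infty,\qquad \|G^o+iA^o\|\le\kappa,\qquad
\pm\re\la Gw_\pm,w_\pm\ra\ge-\kappa\|w_\pm\|^2
\end{equation}
for $w\in H^2$. It also shows that $A^o(t)$ is compact for a.e.\ $t$.

We begin with the energy estimates. They involve
\begin{equation}\label{E}
E:=(\p_t-G^d)w=\cL w+iVw+G^ow .
\end{equation}

\begin{lemma}\label{L:energy}
Let $\rho$ be admissible and $w\in\cD$. Then for $0\le t\le T$,
\begin{equation}\label{energy}
\begin{aligned}
\|w_-(t)\|&\le\|w_-(0)\|+\int_0^t(\|E_-\|+\kappa\|w_-\|)\,ds,\\
\|w_+(t)\|&\le\|w_+(T)\|+\int_t^T(\|E_+\|+\kappa\|w_+\|)\,ds .
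\end{aligned}
\end{equation}
If {\rm(U)} holds, the same is true of $w=\rho u$ whenever
$u,\rho u\in L^\infty L^2$ and $\cP u,\rho\cP u\in L^1L^2$. Such a $w$ belongs to
$C([0,T]:L^2)$.
\end{lemma}

\begin{proof}
For $w\in\cD$ we have
$\frac12\frac{d}{dt}\|w_\pm\|^2=\re\la Gw_\pm,w_\pm\ra+\re\la E_\pm,w_\pm\ra$, and
\eqref{energy} follows from \eqref{basic}.

Now assume (U). By Lemma \ref{L:U} there are $u_k\in\cD$ with $\tn u_k-u\tn\to0$
and $\cP u_k\to\cP u$ in $L^1L^2$. If $\varphi$ is bounded, we apply
\eqref{energy} to $\rho u_k$ and pass to the limit using \eqref{E}.

In general, keep $\theta$ and define $\varphi_n$ by $\phi_n=(1-\chi(x/n))\phi$ and
$\varphi_n(0)=\varphi(0)$. Then $\varphi_n$ is bounded, $\varphi_n\le\varphi$, and
$\varphi_n=\varphi$ for $x\le n$. Moreover
$\kappa_n\le\kappa+C\|a(t)\|_\infty/n$. The functions $b_n,\p_xb_n,q_n,V_n$ converge
pointwise to $b,\p_xb,q,V$, and are bounded by a fixed integrable function of $t$.
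Hence $G_n^o\to G^o$ strongly, first on $H^2$ and then, by \eqref{basic}, on $L^2$.
By dominated convergence, $\rho_nu(t)\to w(t)$ in $L^2$ for every $t$ and
$E_n\to E$ in $L^1L^2$. This proves \eqref{energy}.

Finally, apply \eqref{energy} with the admissible weights $\eta_n\rho$, where
$\eta_n=(1+e^{n-x})^{-1}$. Since $\eta_n'/\eta_n$ is bounded in $C^2_b$, there is
$k\in L^1(0,T)$, independent of $n$, such that
\[
\tn\eta_nw\tn\le\|\eta_nw(0)\|+\|\eta_nw(T)\|
+\int_0^T(2\|\eta_n\rho\cP u\|+k\|\eta_nw\|)\,dt .
\]
The right side tends to zero. As $u$ is continuous in $L^2$ and $\rho$ is bounded
on left half-lines, $w$ is continuous in $L^2$.
\end{proof}

The next lemma produces the constant $\pi/2$.

\begin{lemma}\label{L:angle}
Suppose that $w$, $E$ and $\kappa$ satisfy \eqref{energy}, that
$\|E(t)\|\le k(t)\|w(t)\|+r(t)$ with $k,r\ge0$ integrable, and that
$\omega:=\int_0^T(k+\kappa)\,dt<\pi/2$. Then
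\[
\tn w\tn\le\frac{2\pi e^{\omega}}{\pi-2\omega}\,\delta,\qquad
\delta:=\|w_-(0)\|+\|w_+(T)\|+\int_0^Tr\,dt .
\]
\end{lemma}

\begin{proof}
Let $Z_-(t)$ and $Z_+(t)$ be the right sides in \eqref{energy}, and let
$Z=Z_++iZ_-$. This is an absolutely continuous curve in the closed first quadrant,
with
\[
\|w\|\le|Z|,\qquad |Z'|\le\|E\|+\kappa\|w\|\le(k+\kappa)|Z|+r .
\]
Let $\mu=\min|Z|$, and suppose that $\mu>0$. The total variation of $\arg Z$ is at
most $\omega+\mu^{-1}\int r$. Since $s\le\frac\pi2\sin s$ on $[0,\frac\pi2]$,
\[
\arg Z(0)\le\frac{\pi}{2\mu}\|w_-(0)\|,\qquad
\frac\pi2-\arg Z(T)\le\frac{\pi}{2\mu}\|w_+(T)\| .
\]
Adding the three bounds gives $\frac\pi2\le\omega+\frac{\pi\delta}{2\mu}$. Thus
$\mu\le\pi\delta/(\pi-2\omega)$, which is also true if $\mu=0$. Gronwall's
inequality, started at a point where $|Z|=\mu$, gives
$|Z|\le e^\omega(\mu+\delta)$.
\end{proof}

Existence will follow by duality. The operator
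\[
\cL'=\p_t+G^*-i\bar V=\bar\rho^{-1}(\p_t+iA-i\bar W)\bar\rho
\]
satisfies $\frac{d}{dt}\la z,w\ra=\la\cL'z,w\ra+\la z,\cL w\ra$. The inequalities
\eqref{basic} hold for $-G^*$ with $P_+$ and $P_-$ interchanged. So, with this
interchange, \eqref{energy} and Lemma \ref{L:angle} apply to $\cL'$ on $\cD$. Given
an orthogonal projection $\Pi$, set
\begin{align*}
N(w)&=\|P_-w(0)\|+\|\Pi w(T)\|+\|\cL w\|_{L^1L^2},\\
N'(z)&=\|P_+z(0)\|+\|(I-\Pi)z(T)\|+\|\cL'z\|_{L^1L^2}.
\end{align*}

\begin{lemma}\label{L:dual}
Let $\rho$ be admissible with $\varphi\ge1$, and suppose that $\tn z\tn\le CN'(z)$
on $\cD$. For $f\in P_-L^2$, $g\in\Pi L^2$ and $\varphi F\in L^1L^2$ there is a
solution of \eqref{eq} which satisfies \eqref{bound}, $P_-(\rho u)(0)=f$ and
$\Pi(\rho u)(T)=g$.
\end{lemma}

\begin{proof}
The functional
\[
\ell(z)=\la z(T),g\ra-\la z(0),f\ra-\int_0^T\la z,\rho F\ra\,dt
\]
satisfies $|\ell(z)|\le MN'(z)$, where $M$ is the right side of \eqref{bound}. By
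the Hahn--Banach theorem there are $w\in L^\infty L^2$ of norm at most $M$,
$f'\in P_+L^2$ and $g'\in(I-\Pi)L^2$ such that
\[
\ell(z)=\int_0^T\la\cL'z,w\ra\,dt+\la z(0),f'\ra-\la z(T),g'\ra,\qquad z\in\cD .
\]
This says that $\cL w=\rho F$, $w(0)=f+f'$ and $w(T)=g+g'$. Take $u=\rho^{-1}w$.
\end{proof}

Next we choose the weight. Call an admissible $\rho$ \emph{$\epsilon$-flat} if
\[
\varphi\ge1,\qquad \theta=\phi^2\int_0^ta\,ds,\qquad \int_0^T\kappa\,dt\le\epsilon,
\qquad |\rho-1|\le\epsilon\ \text{ for }|x|\le1/\epsilon .
\]
For such a weight $V=W$.

Given $\beta$ and $\epsilon$, the weight defined by \eqref{weight} and \eqref{bc} is
$\epsilon$-flat for all large $R$. To see this, let $R\to\infty$. The function
$\phi=\beta\psi'(x/R)$ stays bounded and tends to zero locally uniformly, so
$\rho\to1$ locally uniformly. Also $\phi',\phi''\to0$ uniformly. For $j=1,2$ and
a.e.\ $t$ we have $\p_x^ja(t)\in C_0$, hence $\|\phi\,\p_x^ja(t)\|_\infty\to0$. By
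dominated convergence, $\p_x^j(a\phi)$ and $\p_x^j(a\phi^2)$ tend to zero in
$L^1L^\infty$. Therefore $\theta_x,\theta_{xx}\to0$ uniformly, and
$\int\kappa\,dt\to0$.

Part (i) of the theorem now follows from Lemmas \ref{L:energy} and \ref{L:dual}
and the next proposition.

\begin{proposition}\label{P:main}
Assume \eqref{hyp}, \eqref{small} and {\rm(U)}, and let $\Pi=U(T)P_+U(T)^*$. There
is $\epsilon>0$ such that for every $\epsilon$-flat weight,
\begin{equation}\label{apriori}
\tn w\tn\le\epsilon^{-1}N(w),\qquad \tn z\tn\le\epsilon^{-1}N'(z)
\end{equation}
for all $w$ as in Lemma \ref{L:energy} and all $z\in\cD$.
\end{proposition}

\begin{proof}
Since $[A,P_+]=A^o(P_+-P_-)$, formula \eqref{duh} applied to $P_+U(t)h$ gives
\[
U(T)^*P_+U(T)h-P_+h=i\int_0^TU(t)^*A^o(t)(P_+-P_-)U(t)h\,dt .
\]
By dominated convergence, the right side tends to zero in norm when $h$ runs
through a weakly null sequence. Hence $\Pi-P_+$ is compact.

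Suppose that the first estimate fails for every $\epsilon$. Then there are
$\frac1n$-flat weights $\rho_n$ and functions $w_n=\rho_nu_n$ with $\tn w_n\tn=1$
and $N(w_n)\to0$. For $h\in C_0^\infty(\rr)$, the equation
$\cP u_n=\rho_n^{-1}\cL_nw_n$ shows that the functions $\la u_n(t),h\ra$ are
equicontinuous. As $\rho_n\to1$ locally uniformly, along a subsequence we have
$w_n(t)\rightharpoonup u(t)$ for every $t$, where
\[
\cP u=0,\qquad P_-u(0)=0,\qquad \Pi u(T)=0 .
\]
By \eqref{duh}, the function $\tilde u=U(t)^*u$ satisfies
$\|\p_t\tilde u\|\le\|W\|_\infty\|\tilde u\|$. Also
$\tilde u_-(0)=\tilde u_+(T)=0$. Lemma \ref{L:angle}, with $E=\p_t\tilde u$ and
$\kappa=0$, gives $u=0$.

Compactness now yields $\int_0^T\|A^ow_n\|\,dt\to0$ and
$\|(\Pi-P_+)w_n(T)\|\to0$. In particular $\|P_+w_n(T)\|\to0$. By \eqref{basic} and
\eqref{E}, Lemma \ref{L:angle} applies to $w_n$ for large $n$ with
\begin{equation}\label{kr}
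k=\|W\|_\infty+\kappa_n,\qquad r=\|\cL_nw_n\|+\|A^ow_n\| .
\end{equation}
It gives $\tn w_n\tn\to0$, a contradiction.

The proof of the second estimate is the same, with $\rho_n$, $W$, $P_\pm$ and $\Pi$
replaced by $\bar\rho_n^{-1}$, $\bar W$, $P_\mp$ and $I-\Pi$. Note that the passage
to the weak limit used the weights only on bounded sets.
\end{proof}

For (ii), use Lemma \ref{L:angle} directly, with
$k=\|W\|_\infty+\frac14\|\p_x^2a\|_\infty+\kappa$ and with $r=\|\cL w\|$ or
$r=\|\cL'z\|$. This gives \eqref{apriori} with $\Pi=P_+$ when $\epsilon$ is small.
The estimate for $z$, which is all that Lemma \ref{L:dual} needs, does not use (U).

For (iii), choosing $k$ and $r$ as in \eqref{kr} gives, for small $\epsilon$ and
$\Pi=P_+$,
\begin{equation}\label{semi}
\tn z\tn\le C\big(N'(z)+\|A^oz\|_{L^1L^2}\big).
\end{equation}
This extends to the completion $X'$ of $\cD$ in the norm
$\tn z\tn+\|\cL'z\|_{L^1L^2}$. If $(z_n)$ is bounded in $X'$ and $h\in H^2$, the
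functions $\la z_n(t),h\ra$ have uniformly bounded variation. By Helly's theorem, a
subsequence of $(z_n(t))$ converges weakly for every $t$. By dominated convergence,
$A^o:X'\to L^1L^2$ is therefore compact. It follows from \eqref{semi} that
$K=\{z\in X':N'(z)=0\}$ has finite dimension and that
$\operatorname{dist}(z,K)\le C'N'(z)$. So the proof of Lemma \ref{L:dual} applies
whenever $\ell$ vanishes on $K$, which imposes finitely many linear conditions on
$(f,g,F)$.

It remains to prove the smoothing. The function $w=e^{\beta x}u$ solves
\[
\p_tw=-iAw+Sw+iVw,\qquad S=\beta(aD+Da),\quad V=W+\beta^2a .
\]
Suppose that $w\in L^2_{loc}((0,T):H^s)$ for some $s\ge0$. Let
$\zeta\in C_0^\infty(0,T)$ be real and $0<\nu\le1$, and let $Q$ be the
pseudodifferential operator with symbol
\[
\zeta(t)^2\,m(\sqrt{a}\,\xi),\qquad m(r)=r\la r\ra^{2s-1}\la\nu r\ra^{-2}.
\]
For fixed $\nu$ it has order $2s-2$, while $\p_tw\in L^2_{loc}((0,T):H^{s-2})$. We
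may therefore integrate $\frac d{dt}\la Qw,w\ra$, which gives
\[
\int_0^T\big\la(SQ+QS+i[A,Q]+\p_tQ+iQV-i\bar VQ)w,w\big\ra\,dt=0 .
\]
Uniformly in $\nu$, the operator $Q$ has order $2s$. So does $[A,Q]$, because
$a\xi^2$ and $m(\sqrt a\,\xi)$ are both functions of $\sqrt a\,\xi$ and their
Poisson bracket vanishes. Up to terms of order $2s$, the operator in the integral
thus has symbol $4\beta\zeta^2a\xi\,m(\sqrt a\,\xi)$, and
\[
4\beta a\xi\,m(\sqrt a\,\xi)\ge c\la\xi\ra^{2s+1}\la\nu\xi\ra^{-2}-C,\qquad c>0 .
\]
By the sharp G\aa rding inequality \cite[Theorem 18.1.14]{Ho}, an operator $B$ with
a nonnegative symbol of order $2s+1$ satisfies
$\re\la Bw,w\ra\ge-C\|w\|_{H^s}^2$. Hence
$\int\zeta^2\|\la\nu D\ra^{-1}w\|_{H^{s+1/2}}^2\,dt$ is bounded as $\nu\to0$, and
$w\in L^2_{loc}((0,T):H^{s+1/2})$. By induction this holds for all $s$, and the
equation then gives smoothness in $t$. \qed

\section{Proof of Theorem 1.2}

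Let $\epsilon$ be as in Proposition \ref{P:main}. For $L\ge\max(1,1/\epsilon)$ we
construct $\epsilon$-flat weights $\rho_n$, equal to $1$ for $x\le L$, such that
$\varphi_n=\exp\int_0^x\phi_n$ increases with $n$.

In the general case, let $\phi_0=0$ and $\phi_{n+1}=\phi_n+\chi(x/R_n)$ with
$R_n\ge L$. This step does not change $b$ and $q$ on $x\le R_n$. On $x\ge R_n$, the
new $\p_xb$ and $q$ tend to zero in $L^1L^\infty$ as $R_n\to\infty$, by the argument
preceding Proposition \ref{P:main}. So the $R_n$ can be chosen inductively to keep
$\int\kappa_n\,dt<\epsilon$. We have $\varphi_n\ge c_ne^{nx}$ with $c_n>0$.

If \eqref{old} holds, take instead
$\phi_n=\frac43\gamma\,x_+^{1/3}\chi(x/L)(1-\chi(x/n))$ with $0<\gamma\le1$.
Uniformly in $n$ and $L$,
\[
|\phi_n^{(j)}|\le C\gamma\la x\ra^{1/3-j}\quad(j\le2),\qquad
|\p_x\theta_n|+|\p_x^2\theta_n|\le C\gamma^2\la x\ra^{-1/3}.
\]
Hence $\int\kappa_n\,dt\le C\gamma\le\epsilon$ for small $\gamma$. For $x\ge2L$ the
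limit of $\varphi_n$ is a positive multiple of $e^{\gamma x^{4/3}}$.

Now let $u$ be a solution and $\delta>0$. By Lemma \ref{L:U} there is $u^0\in\cD$
with $\tn u-u^0\tn+\|\cP u^0\|_{L^1L^2}\le\delta$. Take $L$ so large that $u^0=0$
for $x\ge L$. Proposition \ref{P:main} and Lemma \ref{L:dual} give solutions of
$\cP y_n=-\cP u^0$ with $\tn\varphi_ny_n\tn\le\delta/\epsilon$. A weak-$*$ limit
point $y$ solves the same equation, and $\tn\varphi_ny\tn\le\delta/\epsilon$ for
every $n$. So $u^0+y$ is a solution within $\delta+\delta/\epsilon$ of $u$, and it
has the required decay. The continuity of $e^{\beta x}(u^0+y)$ follows from that of
$u^0+y$ by H\"older's inequality. This proves (i).

For (ii), let $T=3$. Let $a=a(t)\ge0$ be smooth and compactly supported, with
$a=0$ on $[1,2]$ and $\int_0^1a=\int_2^3a=1$. Let
\[
W(x,t)=\tfrac\pi2\,s(x)\,\mathbf 1_{[1,2]}(t),\qquad s(x)=\operatorname{sgn}\sin(1/x).
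\]
Suppose that $u$ is a solution and $v=e^{\beta x}u\in L^\infty L^2$. As in
\eqref{free},
\[
|\hat v(\xi,1)|=e^{2\beta\xi}|\hat v(\xi,0)|,\qquad v(2)=is\,v(1),\qquad
|\hat v(\xi,3)|=e^{2\beta\xi}|\hat v(\xi,2)| .
\]
Thus $v(1)$ is the $L^2$ boundary value of a function $h_1$ holomorphic in
$0<\operatorname{Im}z<2\beta$, and $v(2)$ is that of a function $h_2$ holomorphic in
$-2\beta<\operatorname{Im}z<0$. Since $s^2=1$, the functions $h_1^2$ and $-h_2^2$
have the same boundary value in $L^1$. By Morera's theorem they are restrictions of
one function $H$, holomorphic in $|\operatorname{Im}z|<2\beta$.

If $H\not\equiv0$, then for small $d>0$ it has no zeros in the open disc with
diameter $(0,d)$, and so has a holomorphic square root there. Then
$h_1=\pm\sqrt H$ on the upper half of the disc and $h_2=\pm i\sqrt H$ on the lower
half, with constant signs. This makes $s$ constant a.e.\ on $(0,d)$, which is false.
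Hence $v(1)=0$, and so $u=0$. \qed

\section{Proof of Theorem 1.3}

For $\sigma\in L^\infty$, let $\Toe_\sigma h=P_+(\sigma h)$ be the Toeplitz operator
on $P_+L^2$. We use the following classical result \cite[Chapter 2]{BoSi}. Let
$\sigma=e^{i\vartheta}$, where $\vartheta$ is real and continuous with finite limits
at $\pm\infty$, and put $d=\vartheta(+\infty)-\vartheta(-\infty)$. Then
$\Toe_\sigma$ is Fredholm if and only if $d\notin\pi+2\pi\mathbb Z$. Its index is
minus the integer nearest to $d/2\pi$, and it is invertible if the index is zero.
When $d\in\pi+2\pi\mathbb Z$ it is not even semi-Fredholm, since the index of
$\Toe_{e^{is\vartheta}}$ jumps at $s=1$.

Let $\rho=\varphi e^{-i\theta}$ with $\theta$ as in \eqref{bc}, so that $V=0$. Let
$\sigma=e^{i\theta(T)}$; for this symbol $d=\Theta$. Consider the Banach spaces
\[
X=\{w\in L^\infty L^2:\cL w\in L^1L^2\},\qquad Y=L^1L^2\times P_-L^2\times P_+L^2,
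\]
and the following operators from $X$ to $Y$:
\begin{align*}
\cA_0w&=\big((\p_t-G^d)w,\ w_-(0),\ w_+(T)\big),\\
\cA_1w&=\big((\p_t-G^d)w,\ w_-(0),\ P_+(\sigma w(T))\big),\\
\cA w&=\big(\cL w,\ w_-(0),\ P_+(\sigma w(T))\big).
\end{align*}
Lemma \ref{L:energy} applies to every $w\in X$. By \eqref{energy} and Gronwall's
inequality, $\cA_0$ is injective, and $w_-$ is determined by the first two
components of $\cA_0w$. The same estimate for $\p_t+(G^d)^*$ on $\cD$, together with
the proof of Lemma \ref{L:dual}, shows that $\cA_0$ is onto. Hence
$\cA_1\cA_0^{-1}$ is triangular, with diagonal entries $I$, $I$ and $\Toe_\sigma$.

For a.e.\ $t$ the functions $\p_x^2a$, $\p_xb$ and $q$ belong to $C_0$, so $G^o(t)$
is compact by Lemma \ref{L:comm}. By the argument following \eqref{semi},
$\cA-\cA_1$ is compact. Therefore $\cA$ is semi-Fredholm exactly when
$\Toe_\sigma$ is, and their indices agree.

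Theorem \ref{T1}(i), applied with a larger $R$ and hence with an equivalent weight,
provides a bounded right inverse of $\cL:X\to L^1L^2$. So $\cA$ is also triangular,
with diagonal entries $I$ and $\cB$. Thus $\cB$ too is semi-Fredholm exactly when
$\Toe_\sigma$ is, with the same index. A surjective operator is semi-Fredholm with
nonnegative index, and the first part of the theorem follows.

Now let $a\equiv1$, $R=\beta\ge1$ and $\Theta=\beta^2T<\pi$. Since $\cB$ has index
zero, it suffices to prove that it is injective for $\beta\ge\beta_0$, with
$\beta_0$ independent of $\Theta$. We do so by cancelling the jump of the symbol at
infinity. Let $\cB u=0$, and put
\[
y=x/\beta-10,\qquad s=\Theta/2\pi,\qquad \alpha=\arg(y+i)\in(0,\pi).
\]
The weight $\tilde\varphi=\la y\ra^{-s}\varphi$ has logarithmic derivative
\[
\tilde\phi=\beta\psi'(y+10)-s\beta^{-1}y\la y\ra^{-2}\ge0,
\]
because $\psi'(y+10)=1$ for $y\ge0$. Let $\tilde\theta=s\alpha+t\tilde\phi^2$ and
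$w=\tilde\varphi e^{-i\tilde\theta}u$. For this admissible weight $V=0$. With
constants depending only on $\psi$, we have $\tilde\phi'=O(1)$,
$\tilde\theta_x=O(\beta^{-1})$ and $\tilde\theta_{xx}=O(\beta^{-2})$. Hence
$\int_0^T\kappa\,dt=O(\beta^{-2})$.

The functions $(y\pm i)^{-s}=\la y\ra^{-s}e^{\mp is\alpha}$ are bounded and
holomorphic in $\pm\operatorname{Im}y>0$, so they preserve $P_\pm L^2$. It follows
that
\[
w_-(0)=0,\qquad P_+(\tilde\sigma w(T))=0,\qquad
\tilde\sigma=e^{i(2s\alpha+T\tilde\phi^2)} .
\]
Up to an error $O(\beta^{-2})$ in $L^\infty$, the symbol $\tilde\sigma$ equals
$\exp\big(i\Theta(\alpha/\pi+\psi'(y+10)^2)\big)$, whose phase tends to $\Theta$ at
both ends. The Toeplitz operator with the latter symbol is invertible. The norm of
its inverse does not depend on $\beta$, by dilation, and is continuous in
$\Theta\in[0,\pi]$. So for large $\beta$ we obtain $\|w_+(T)\|\le C\|w_-(T)\|$.

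Since $A^o=0$, we have $\|E\|\le\kappa\|w\|$, and \eqref{energy} gives
\[
\tn w_-\tn\le C\beta^{-2}\tn w\tn,\qquad
\tn w_+\tn\le\|w_+(T)\|+C\beta^{-2}\tn w\tn .
\]
Thus $\tn w\tn\le C\beta^{-2}\tn w\tn$, and $w=0$ for $\beta\ge\beta_0(\psi)$. \qed

\medskip
\noindent\emph{Note.} Let $a\equiv1$ and $W=\frac{\pi}{2T}\tanh x$, so that
$\int_0^T\|W\|_\infty\,dt=\pi/2$. For the weight $\varphi e^{-it(\phi^2+W)}$ we have
$V=0$, and the problem \eqref{eq}, \eqref{bc} is given by $\cA$ with
$\sigma=e^{iTW}$. Here $d=\pi$, so $\cA$ is not semi-Fredholm. Thus (i), (ii) and
(iii) of Theorem \ref{T1} all fail at the endpoint, for every $\beta$ and $R$.

\section{Proof of Theorem 1.4}

The map $x=\Psi(y)=(y_1+\frac12\la y\ra,\,y_2)$ is a diffeomorphism of $\rr^2$ with
Jacobian $J\in(\frac12,\frac32)$. The matrix
$(a_{jk})=(\Psi'\,\Psi'^{\,\mathrm t})\circ\Psi^{-1}$ has the stated properties. The
unitary substitution $v=J^{1/2}\,u\circ\Psi$ turns the equation into
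\[
\p_tv=i(\Delta v+Vv),\qquad V=W\circ\Psi-J^{-1/2}\Delta J^{1/2},
\]
so we may choose $V$ instead of $W$. The point of $\Psi$ is that $x_1\to+\infty$ at
both ends of the $y_2$-axis.

Choose real functions $\chi_k\in C_0^\infty(\rr^2)$, $k\ge1$, each supported in a
unit disc and with $\|\chi_k\|_{C^1}\le1$. We arrange that they span a dense
subspace of $L^2$ and that each occurs infinitely often in the sequence. Put
\[
N_k=16^k,\qquad e_k=e^{i(N_ky_2-N_k^2t)},\qquad
V=\sum_{k}2^{-k}\chi_k\,(e_k+\bar e_k).
\]

Let $u$ be as in the theorem. Let $\tau\in C_0^\infty(\rr)$ be real and supported
in $[d,T-d]$ for some $d>0$. Let $\eta\in C_0^\infty(-d/2,d/2)$ be real with
$\eta(0)=1$, and set
\[
\zeta_j=\eta(y_1/N_j)\,\tau\big(t-y_2/(2N_j)\big),\qquad z_j=e_j\zeta_j .
\]
Then $(\p_t-i\Delta)z_j=-ie_j\Delta\zeta_j$ has $L^2$-norm $O(N_j^{-1})$. At $t=0$
and $t=T$, the support of $z_j$ lies in $|y_2|\ge2dN_j$, $|y_1|\le dN_j/2$, where
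$x_1\ge dN_j/2$. So at these two times
$\la v,z_j\ra=O(N_je^{-\beta dN_j/2})$. Integrating $\frac d{dt}\la v,z_j\ra$, we
find
\begin{equation}\label{orth}
\sum_k2^{-k}\int_0^T\!\!\int\chi_k\zeta_jv\,(e_k+\bar e_k)\bar e_j\,dy\,dt
=O(N_j^{-1}).
\end{equation}

The local smoothing estimate
$\|\chi_ke^{it\Delta}h\|_{L^2([0,T]:H^{1/2})}\le C\|h\|$ of \cite{CoSa} holds
uniformly in $k$, by translation invariance. With Duhamel's formula, it shows that
$\chi_k\zeta_jv$ is bounded in $L^2([0,T]:H^{1/2})$, uniformly in $j$ and $k$. A
function $h$ supported in a unit disc satisfies
$|\hat h(\xi)|\le C|\xi|^{-1/2}\|h\|_{H^{1/2}}$. Every exponential in \eqref{orth}
other than $e_j\bar e_j$ has spatial frequency at least $N_j/2$, so these terms add
up to $O(N_j^{-1/2})=O(4^{-j})$. Consequently
$\iint\chi_j\zeta_jv\,dy\,dt=O(2^{-j})$.

Fix $k$ and let $j\to\infty$ through indices with $\chi_j=\chi_k$. Since
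$\zeta_j\to\tau(t)$ locally uniformly, we get
$\iint\chi_k(y)\tau(t)\,v\,dy\,dt=0$. As $k$ and $\tau$ are arbitrary, $v=0$. \qed

\section{Appendix}

\begin{lemma}\label{L:comm}
Let $h\in C^1_b(\rr)$, and let $h\in C^2_b(\rr)$ wherever $h''$ occurs. Then
\[
\|(DhD)^o\|\le\tfrac14\|h''\|_\infty,\qquad \|(hD+Dh)^o\|\le c\|h'\|_\infty,\qquad
\|h^o\|\le\|h\|_\infty .
\]
These operators are compact if, respectively, $h''$, $h'$ or $h$ belongs to $C_0$.
If $h\ge0$ and $w\in H^1$, then
\[
\pm\la(hD+Dh)w_\pm,w_\pm\ra\ge-c\|h'\|_\infty\|w_\pm\|^2 .
\]
\end{lemma}

\begin{proof}
The norm of $B^o$ is the larger of the norms of $P_\pm BP_\mp$. This gives the third
bound. The second follows from Calder\'on's estimate
$\|[P_+,h]D\|\le c\|h'\|_\infty$ \cite{Ca}. Apart from the constant, the first is a
case of \cite[Lemma 3.1]{DMP}. To get the constant, let
$\hat y,\hat z\in C_0^\infty$ be supported in opposite open half-lines. Since
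$|\xi-\eta|=|\xi|+|\eta|$ when $\xi\eta<0$, taking Fourier transforms shows that
\[
\la hDy,Dz\ra=\int_0^\infty
\big\la h''\,|D|e^{-s|D|}y,\ |D|e^{-s|D|}z\big\ra\,s\,ds .
\]
Now use the Cauchy--Schwarz inequality and
$\int_0^\infty\xi^2e^{-2s|\xi|}s\,ds=\frac14$.

If $h\in C_0^\infty$, the kernels of the three operators on the Fourier side are
supported in $\xi\eta<0$ and decay rapidly. So the operators are Hilbert--Schmidt.
Compactness in general follows from the three bounds, by cutting off and mollifying
$h$.

Finally, $\pm\la(hD+Dh)w_\pm,w_\pm\ra=2\re\la|D|w_\pm,hw_\pm\ra$, and this equals
\[
2\int h\,\big||D|^{1/2}w_\pm\big|^2dx
+2\re\big\la w_\pm,\,|D|^{1/2}[|D|^{1/2},h]w_\pm\big\ra .
\]
We conclude by the bound $\big\||D|^{1/2}[|D|^{1/2},h]\big\|\le c\|h'\|_\infty$. It
is a case of \cite[Proposition 3.10]{Li}, which sharpens
\cite[Proposition 3.2]{DMP}.
\end{proof}

\begin{lemma}\label{L:U}
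Assume \eqref{hyp}, and let $\cP_0=\p_t+iA$.

{\rm(a)} Suppose that {\rm(U)} holds. For $u_0\in L^2$ and $F\in L^1L^2$ there is a
unique solution of $\cP_0u=F$, $u(0)=u_0$. There are $u_k\in\cD$ with
$\tn u_k-u\tn\to0$ and $\cP_0u_k\to F$ in $L^1L^2$. The solution operators $U(t)$
for $F=0$ are unitary, and
\begin{equation}\label{duh}
U(t)^*u(t)=u_0+\int_0^tU(s)^*F(s)\,ds .
\end{equation}

{\rm(b)} Condition {\rm(U)} holds if $a$ depends only on $t$, or if
$a\ge\lambda>0$ and $a,\p_xa,\p_ta$ are bounded.
\end{lemma}

\begin{proof}
(a) The pairs $(u(0),\cP_0u)$, $u\in\cD$, are dense in $L^2\times L^1L^2$. Indeed, a
pair annihilating them has the form $(z(0),z)$, where $\cP_0z=0$ and $z(T)=0$, and
it vanishes by (U). For $u,z\in\cD$ we have
\begin{equation}\label{green}
\frac d{dt}\la u,z\ra=\la\cP_0u,z\ra+\la u,\cP_0z\ra ,
\end{equation}
and hence $\tn u\tn\le\|u(0)\|+\|\cP_0u\|_{L^1L^2}$. So a solution exists as a limit
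of elements of $\cD$, and by (U) it is the only one. The same argument works with
data at $t=T$.

Identity \eqref{green} passes to these limits. It shows that $U(t)$ is an isometry
and gives \eqref{duh}. Given $t_0$ and $h\in C_0^\infty(\rr)$, solve
$\cP_0y=i\mathbf 1_{[0,t_0]}Ah$ with $y(T)=0$. By \eqref{green}, $y(t_0)=0$ and
$U(t_0)(h-y(0))=h$. So $U(t_0)$ has dense range and is unitary.

(b) In the first case, take the Fourier transform. In the second, let $\cP_0u=0$,
$y=(1+A(t))^{-1}u\in L^\infty H^2$, and $e=\la y,u\ra=\|y\|^2+\la aDy,Dy\ra$. Since
$\la u,Ay\ra$ is real, $e'=-\la(\p_ta)Dy,Dy\ra$. Thus $|e'|\le Ce$, and (U) follows.
\end{proof}

\noindent\emph{Note.} Under \eqref{old} alone, a wave packet can reach infinity in
finite time. Let $a_0>0$ be smooth and equal to $1$ outside $[1,3]$, with
$a_0(2)=1$, $a_0'(2)=-2$ and $a_0''(2)=6$. For large $L$ and $0\le t<1$ put
\[
\ell=L(1-t)^{-1},\qquad N=L(1-t)^{-2},\qquad a(x,t)=a_0(x/\ell),
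\]
and let $a(x,1)=1$. Then $a$ is smooth and satisfies \eqref{old} on $[0,1]$. In the
variables $y=x/\ell$ and $\eta=\xi/N$, the Hamilton flow of $a\xi^2$ has velocity
$(1-t)^{-1}\mathsf v$, where
\[
\mathsf v=\big(2a_0(y)\eta-y,\ -a_0'(y)\eta^2-2\eta\big).
\]
This field has a sink at $(2,1)$, with eigenvalues $-1$ and $-2$. So there is a real
$p\in C_0^\infty(\{y>1\})$ with $p(2,1)=1$ and $\mathsf v\cdot\nabla p\ge0$.

Let $Q(t)$ have Weyl symbol $p(x/\ell,\xi/N)$. In the variable $y$ it is a
semiclassical operator with parameter $h=(\ell N)^{-1}=L^{-2}(1-t)^3$. The sharp
G\aa rding inequality gives
\[
\p_tQ+i[A,Q]\ge-Ch(1-t)^{-1}\ge-CL^{-2}.
\]
Let $u(0)$ be a normalized coherent state centered at $(y,\eta)=(2,1)$. By Lemma
\ref{L:U}, the solution of $\cP_0u=0$ is unique and has norm one for $t<1$. For
large $L$ it satisfies $\la Q(t)u(t),u(t)\ra\ge\frac12$ for all $t<1$. Since
$Q(t)\to0$ strongly as $t\to1$, the function $u(t)$ has no limit in $L^2$. Thus this
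Cauchy problem has no solution in $C([0,1]:L^2)$, and (U) fails.

\end{document}
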